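\documentclass[reqno]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\les}{\lesssim}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{Decay estimates for charge transfer Hamiltonians in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41; 35B45, 35Q55, 81U05}
\keywords{Schr\"odinger equation, charge transfer model, moving potentials, dimension two, dispersive estimates, local decay, Strichartz estimates}

\begin{document}

\begin{abstract}
We prove the $L^1\to L^\infty$ decay estimate, with the free rate $t^{-1}$, for the Schr\"odinger equation in the plane with finitely many potentials that move with distinct constant velocities. The potentials may be large and may have bound states and s-wave resonances. To our knowledge, the plane was the only dimension in which no decay estimate was known for this model.

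We also prove a local decay estimate that is integrable in time, determine exactly when Strichartz estimates hold, and give a nonlinear application.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results}
We study the Schr\"odinger equation on $\R^2$ with $m$ potentials in uniform motion, known as the charge transfer model:
\begin{equation}\label{eq}
i\psi_t=H(t)\psi,\quad \psi(0)=\psi_0,\qquad H(t)=-\Delta+\sum_{j=1}^m V_j(x-b_j-tv_j).
\end{equation}
Throughout the paper $b_j,v_j\in\R^2$, the $V_j$ are real-valued, and
\begin{equation}\label{hyp}
|V_j(x)|\les\jap x^{-6},\qquad \widehat V_j\in L^1,\qquad v_j\ne v_k\ \text{ for } j\ne k.
\end{equation}
The propagator $U(t,s)$ of \eqref{eq} is unitary on $L^2$. Energy is not conserved, because the potentials exchange energy with the solution.

Each potential can carry bound states along with it, and these do not decay. Let $H_j=-\Delta+V_j$, let $P_j$ be the finite rank projection on its negative eigenfunctions, and let
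$$
G_j(t)f(x)=e^{i(v_j\cdot x/2-|v_j|^2t/4)}f(x-b_j-tv_j)
$$
be the Galilei transformation. For $\psi_0\in L^2$ the limits
$$
c_j=\lim_{t\to\infty}e^{itH_j}P_jG_j(t)^{-1}\psi(t)
$$
exist (Lemma \ref{bound}). We define the \emph{radiation part} of the solution by
\begin{equation}\label{rad}
u(t)=\psi(t)-B(t),\qquad B(t)=\sum_{j=1}^mG_j(t)e^{-itH_j}c_j.
\end{equation}
The data for which all $c_j$ vanish are called scattering states. They form a closed subspace of finite codimension, and $P_s$ denotes the orthogonal projection on it.

\begin{definition}
We say that $H_j$ satisfies condition (S) if no nonzero solution of $H_j\Psi=0$ tends to zero at infinity.
\end{definition}

In the usual terminology \cite{JN,EG1}, condition (S) excludes a zero eigenvalue and p-wave resonances. It allows two cases. Either zero is a regular point, meaning that $H_j\Psi=0$ has no nonzero bounded solution, or there is only an s-wave resonance (a resonance of the first kind).

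Put $\Lambda(x)=\log^2(2+|x|)$. The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp} and that every $H_j$ satisfies (S). Then for all $\psi_0\in L^1\cap L^2$ one has $\sum_j\|c_j\|_2\les\|\psi_0\|_1$ and
\begin{equation}\label{disp}
\|u(t)\|_{L^\infty_x}\les t^{-1}\|\psi_0\|_{L^1_x},\qquad t>0.
\end{equation}
In particular, $\|U(t,0)\psi_0\|_\infty\les t^{-1}\|\psi_0\|_1$ for scattering states.

Suppose in addition that $\Lambda\widehat V_k\in L^1$ for all $k$, and that zero is a regular point for $H_j$. Then
\begin{equation}\label{local}
\|\jap{x-b_j-tv_j}^{-3}u(t)\|_{L^2_x}\les\frac{\|\Lambda\psi_0\|_{L^1_x}}{t\log^2t},\qquad t\ge2.
\end{equation}
\end{theorem}

The potentials are not assumed to be small or initially separated, and the relative velocities are not assumed to be large. The right-hand side of \eqref{local} is integrable in time, which is impossible for the free flow.

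The Hamiltonian depends on time, so Strichartz estimates do not follow from \eqref{disp}. We prove them separately, and we show that (S) is the exact condition. Call $(q,r)$ admissible if $\frac1q+\frac1r=\frac12$ and $2<q\le\infty$.

\begin{theorem}\label{strichartz}
Assume \eqref{hyp}. If every $H_j$ satisfies (S), then for admissible $(q,r)$ and $(\tilde q,\tilde r)$, on the time interval $[0,\infty)$,
\begin{gather}
\|u\|_{L^q_tL^r_x}\les\|\psi_0\|_{L^2_x},\label{str}\\
\Big\|\int_0^tU(t,0)P_sU(0,s)F(s)\dd s\Big\|_{L^q_tL^r_x}\les\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.\label{str2}
\end{gather}
Conversely, if \eqref{str} holds for one admissible pair with $q<\infty$, then every $H_j$ satisfies (S).
\end{theorem}

\begin{remark}
For $m=1$, \eqref{disp} implies \eqref{str} by the $TT^*$ argument. Hence (S) cannot be dropped from Theorem \ref{main} either. We do not claim that the exponent $6$ in \eqref{hyp} is optimal, or that the constant in \eqref{disp} is uniform in the choice of the initial time. Matrix models are not treated here.
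\end{remark}

Theorem \ref{strichartz} applies to the mass-critical nonlinear equation.

\begin{proposition}
Assume \eqref{hyp}, and that every $H_j$ satisfies (S) and has no negative eigenvalues. If $\|\psi_0\|_2$ is small, then the equation
$$
i\psi_t=H(t)\psi\pm|\psi|^2\psi,\qquad\psi(0)=\psi_0,
$$
has a solution in $C([0,\infty);L^2)\cap L^4_{t,x}$, and $U(0,t)\psi(t)$ converges in $L^2$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Here $P_s=I$. Since $\||\psi|^2\psi\|_{L^{4/3}_{t,x}}=\|\psi\|^3_{L^4_{t,x}}$, estimates \eqref{str} and \eqref{str2} make the Duhamel map a contraction on a small ball of $L^4_{t,x}$. Continuity and convergence in $L^2$ follow from the dual of \eqref{str}.
\end{proof}

\subsection{History of the problem}
Asymptotic completeness for charge transfer models was proved by Yajima \cite{Yaj} using Faddeev's equations, and later by other methods in \cite{Graf,Zie}. Rodnianski, Schlag and Soffer \cite{RSS} proved decay at the rate $t^{-n/2}$ in dimensions $n\ge3$. Estimates of this type are the linear basis of the asymptotic stability theorems for multi-solitons in \cite{RSS2,Per}. Cai \cite{Cai} obtained the $L^1\to L^\infty$ bound in dimension three, and Strichartz estimates are due to Chen \cite{Chen} and Deng, Soffer and Yao \cite{DSY}. The one-dimensional model was treated by Chen and Moutinho \cite{CM}.

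The arguments for $n\ge3$ use the integrability of $t^{-n/2}$ at infinity, and the one for $n=1$ uses the scattering theory of ordinary differential operators. Neither is available in the plane. There, a direct estimate of the Duhamel series loses a logarithm every time the wave passes from one potential to another.

A single potential in the plane is well understood. The threshold expansions are in \cite{Mur,JN}. Schlag \cite{Sch} proved $t^{-1}$ decay when zero is regular. Erdo\u gan and Green extended this to s-wave resonances \cite{EG1} and proved the weighted estimate with rate $t^{-1}\log^{-2}t$ in the regular case \cite{EG2}. The endpoint mapping properties of the wave operators were recently classified in \cite{CMY}. We know of no earlier dispersive or Strichartz estimate for \eqref{eq} with $m\ge2$.

Our order of integration follows Beceanu's work \cite{Bec} on the planar wave equation. He freezes the spatial variables and integrates in time first. He then splits the kernel into a part that is integrable in time and a rank-one tail $t^{-1}\one\otimes\one$, which is treated exactly. We show that the interaction between moving potentials has the same structure. Let $g_j$ be the wave that reaches the $j$-th potential from all the others, seen in its rest frame. Then, locally in space,
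\begin{equation}\label{idea}
g_j(t)=\gamma_j\,t^{-1}\one+O(t^{-1-\epsilon}).
\end{equation}
Up to an integrable error, the tail is a free wave with $L^1$ data. The flow of $H_j$ therefore absorbs it with no logarithmic loss.

The reason for \eqref{idea} is kinematic. A wave emitted long ago reaches a potential with almost zero relative velocity, and it is then too slow to catch any other potential. Lemmas \ref{twice} and \ref{tail} make this quantitative. The resulting smallness at large times replaces the Wiener-type inversion used in \cite{Bec}.

We borrow several other devices. The multiple scattering equations are those of Faddeev, as in \cite{Yaj}. The use of $\widehat V\in L^1$ for short times is due to Journ\'e, Soffer and Sogge \cite{JSS}, and it was applied to moving potentials in \cite{RSS,Cai}. Damping the bound states by an imaginary finite rank term is an idea from \cite{Bec2}. The passage from local decay to Strichartz estimates follows \cite{RS}.

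\section{Preliminaries}
\subsection{Notations}
Constants in $\les$ may depend on the $V_j$, $b_j$, $v_j$ and on Lebesgue exponents, but never on the solution. We write $\jap x=(1+|x|^2)^{1/2}$ and $a_+=\max(a,0)$, and $\one$ is the constant function. Differential equations are understood in the Duhamel sense.

Let $X_\pm$ be the Hilbert spaces with norms $\|f\|_\pm=\|\jap x^{\pm3}f\|_2$, and let $\|\cdot\|_{+-}$ be the operator norm from $X_+$ to $X_-$. Then
\begin{equation}\label{emb}
\|f\|_2+\|\jap xf\|_1\les\|f\|_+,\qquad \|f\|_-\les\min\big(\|f\|_2,\|\jap x^{-1}f\|_\infty\big).
\end{equation}

Each $G_j(t)$ is an isometry of every $L^p$, and $G_j(t)e^{i(t-s)\Delta}=e^{i(t-s)\Delta}G_j(s)$. For $j\ne k$ put $G_{jk}=G_j^{-1}G_k$, $v=v_k-v_j\ne0$ and $b=b_k-b_j$. Then
$$
G_{jk}(t)f(x)=\kappa\,e^{i(v\cdot x/2-|v|^2t/4)}f(x-b-tv)
$$
with a constant $|\kappa|=1$. For $t\ge1$,
\begin{equation}\label{peetre}
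\jap{x\pm(b+tv)}^{-1}\les t^{-1}\jap x,\qquad\|G_{jk}(t)\|_{+-}\les t^{-3}.
\end{equation}
Free propagation from the $k$-th potential to the $j$-th is described by
$$
A_{jk}(t,s)=G_{jk}(t)e^{i(t-s)\Delta}=e^{i(t-s)\Delta}G_{jk}(s).
$$
These two expressions give two formulas for the kernel, with a constant $|\kappa'|=1$:
\begin{align}
A_{jk}(t,s)(x,y)&=\frac{\kappa\,e^{i(v\cdot x/2-|v|^2t/4)}}{4\pi i(t-s)}\exp\frac{i|x-y-b-tv|^2}{4(t-s)}\label{ker1}\\
&=\frac{\kappa'e^{i(v\cdot y/2+|v|^2s/4)}}{4\pi i(t-s)}\exp\frac{i|x-y-b-sv|^2}{4(t-s)}.\label{ker2}
\end{align}

\subsection{Basic properties}
We first recall what is known about one operator $H=H_k$, omitting the index. It has finitely many negative eigenvalues and no positive ones. The eigenfunctions satisfy $e^{c\jap x}\varphi\in H^2(\R^2)$ for some $c>0$. Let $Q=I-P$.

For the rest of this section assume (S). Then $Q$ is the projection on the absolutely continuous spectrum, and
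\begin{equation}\label{one}
\|e^{-itH}Qf\|_\infty\les|t|^{-1}\|f\|_1.
\end{equation}
This is proved in \cite{Sch} when zero is regular and $|V|\les\jap x^{-\beta}$, $\beta>3$. It is proved in \cite{EG1} for a resonance of the first kind and $\beta>4$. When zero is regular and $\beta>3$, \cite{EG2} also gives
\begin{equation}\label{onew}
\|\Lambda^{-1}e^{-itH}Qf\|_\infty\les\frac{\|\Lambda f\|_1}{|t|\log^2|t|},\qquad|t|>2.
\end{equation}

We also need the limiting absorption principle \cite{Ag,JK}. For $\omega\ge\omega_0>0$ the free resolvents $R_0=(-\Delta-\omega\mp i0)^{-1}$ satisfy $\|\partial_\omega^nR_0\|_{+-}\les\omega^{-(n+1)/2}$ for $n=0,1,2$, and $(I+R_0V)^{-1}$ is uniformly bounded on $X_-$. By Leibniz's rule the resolvents $(I+R_0V)^{-1}R_0$ of $H$ obey the same bounds. Two integrations by parts in Stone's formula then give
\begin{equation}\label{high}
\|e^{-itH}(1-\chi(H))Q\|_{+-}\les\jap t^{-2}
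\end{equation}
for any $\chi\in C_c^\infty(\R)$ equal to $1$ near zero.

To damp the bound states, set
$$
W=V-iP,\qquad K=-\Delta+W,\qquad e^{-itK}=e^{-itH}(Q+e^{-t}P)\quad(t\ge0).
$$
The operator $W$ is bounded on $L^2$ and from $X_-$ to $X_+$. The semigroup $e^{-itK}$ is a contraction on $L^2$, and its norm from $L^1$ to $L^\infty$ is $O(t^{-1})$. By \eqref{emb}, for $\tau\ge0$ and all $t$,
\begin{equation}\label{crude}
\|e^{-i\tau K}\|_{+-}+\|G_{jk}(t)e^{-i\tau K}\|_{+-}+\|A_{jk}(t,t-\tau)\|_{+-}\les\jap\tau^{-1}.
\end{equation}

The first lemma is the short time argument of \cite{JSS}.

\begin{lemma}\label{short}
Let $U$ be the propagator of \eqref{eq}, or let $U(t,s)=e^{-i(t-s)H_k}$. For $t,s\in\R$ and $1\le p\le\infty$, the operators $e^{-i(t-s)\Delta}U(t,s)$ and $U(t,s)e^{-i(t-s)\Delta}$ have $L^p$ norm at most $e^{C|t-s|}$. If all $\Lambda\widehat V_k\in L^1$, they are also bounded on $L^1(\Lambda\dd x)$.
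\end{lemma}
\begin{proof}
Both operators are given by Dyson series. The factors are sums of operators $e^{-i\tau\Delta}V_k(\cdot-x_0)e^{i\tau\Delta}$ with $|\tau|\le|t-s|$. Write $V_k$ as a superposition of the functions $e^{i\xi\cdot x}$. The operator $e^{-i\tau\Delta}e^{i\xi\cdot x}e^{i\tau\Delta}$ is a translation by a vector of length $2|\tau\xi|$, followed by multiplication by a unimodular function. Hence each factor has norm $O(\sum_k\|\widehat V_k\|_1)$ on $L^p$. Since $\Lambda(x+y)\les\Lambda(x)\Lambda(y)$, its norm on $L^1(\Lambda\dd x)$ is at most $C_{|t-s|}\sum_k\|\Lambda\widehat V_k\|_1$. Sum the series.
\end{proof}

Next we integrate a product of two free kernels in time, with the spatial points fixed.

\begin{lemma}\label{osc}
Let $\rho,\varrho>0$. If $0\le a<L$ and $I\subset(a,L)$ is a compact interval, then
\begin{equation}\label{osc1}
\Big|\int_I\exp\Big(\frac{i\varrho^2}{4(L-s)}+\frac{i\rho^2}{4s}\Big)\frac{ds}{(L-s)s}\Big|\les\frac{\min(\rho^{-1/2},a^{-1/4})}{(L\varrho)^{1/2}}.
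\end{equation}
If $s<s'$ and $I\subset(s',\infty)$ is a compact interval, then
\begin{equation}\label{osc2}
\Big|\int_I\exp\Big(\frac{i\rho^2}{4(t-s)}-\frac{i\varrho^2}{4(t-s')}\Big)\frac{dt}{(t-s)(t-s')}\Big|\les\frac1{((s'-s)\rho\varrho)^{1/2}}.
\end{equation}
\end{lemma}
\begin{proof}
We claim that for $\alpha,\beta>0$, $\mu_0\ge0$ and a compact interval $J\subset(\mu_0,\infty)$,
$$
\Big|\int_Je^{\pm i(\alpha\mu+\beta/\mu)}\frac{d\mu}\mu\Big|\les\min\big((\alpha\beta)^{-1/4},(\alpha\mu_0)^{-1/4}\big).
$$
In the variable $\theta=\log\mu$, the phase $\alpha e^\theta+\beta e^{-\theta}$ equals its own second derivative, which is at least $\max(2\sqrt{\alpha\beta},\alpha\mu)$. Van der Corput's lemma \cite[Chapter VIII]{St} gives the first bound. It also bounds the integral over $\alpha\mu\ge1$ by $C\max(1,\alpha\mu_0)^{-1/2}$. The remaining set of $\theta$ has length at most $(\log\frac1{\alpha\mu_0})_+$. This proves the second bound.

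For \eqref{osc1} substitute $\mu=s/(L-s)>a/L$. The measure becomes $L^{-1}d\mu/\mu$, and the phase becomes a constant plus $(\varrho^2\mu+\rho^2/\mu)/4L$. For \eqref{osc2} substitute $\mu=(t-s)/(t-s')$. Up to orientation the measure becomes $(s'-s)^{-1}d\mu/\mu$, and the phase becomes a constant minus $(\varrho^2\mu+\rho^2/\mu)/4(s'-s)$.
\end{proof}

For $0\le a\le L$ define
$$
E_a(L)=-i\int_a^Le^{-i(L-s)K}We^{is\Delta}\dd s.
$$
This is the part of a free wave that is scattered by the $k$-th potential after time $a$. Near another potential it gains a power if the source was far away, or if $a$ is large.

\begin{lemma}\label{twice}
Let $j\ne k$, $K=K_k$, $t\ge2$ and $0\le a<L\le t$. For $f\in L^1\cap L^2$,
$$
\|G_{jk}(t)E_a(L)f\|_-\les\frac{\log t}{(tL)^{1/2}}\int\min\big(\jap y^{-1/2},a^{-1/4}\big)|f(y)|\dd y+t^{-4}\int_a^L\|e^{is\Delta}f\|_-\dd s.
$$
\end{lemma}
\begin{proof}
For an operator $S$ let $I(L,S)=\int_a^Le^{i(L-s)\Delta}Se^{is\Delta}f\dd s$. Duhamel's formula for $e^{-i(L-s)K}$ gives
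$$
E_a(L)f=-iI(L,W)-\int_0^{L-a}I(L-\tau,S_\tau)\dd\tau,\qquad S_\tau=We^{-i\tau K}W.
$$
The operators $S_\tau:X_-\to L^2$ are uniformly bounded. So the range $\tau\le t^{-4}$ contributes the last term in the statement.

For the other terms we use the kernels:
\begin{gather*}
|W(y_1,y_2)|\les\jap{y_1}^{-6}\delta(y_1-y_2)+\jap{y_1}^{-6}\jap{y_2}^{-6},\\
|S_\tau(y_1,y_2)|\les\tau^{-1}\jap{y_1}^{-6}\jap{y_2}^{-6}.
\end{gather*}
Restrict the $s$ integral in $I(L,W)$ to a compact subinterval of $(a,L)$, so that Fubini's theorem applies. Integrate in $s$ first, using \eqref{osc1} with $\varrho=|x-y_1|$ and $\rho=|y_2-y|$. Then integrate in $y_1$ and $y_2$, using the Cauchy--Schwarz inequality and
\begin{equation}\label{conv}
\int\jap{y_1}^{-6}|x-y_1|^{-1}\dd y_1\les\jap x^{-1}.
\end{equation}
The resulting bound does not depend on the subinterval, so it passes to the $L^2$ limit. The same argument applies to $I(L-\tau,S_\tau)$. If $\mathcal I$ denotes the $y$ integral in the statement, we get
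$$
|I(L,W)(x)|\les\frac{\mathcal I}{L^{1/2}\jap x^{1/2}},\qquad|I(L-\tau,S_\tau)(x)|\les\frac{\mathcal I}{\tau(L-\tau)^{1/2}\jap x^{1/2}}.
$$
The integral of $\tau^{-1}(L-\tau)^{-1/2}$ over $t^{-4}<\tau<L$ is $O(L^{-1/2}\log t)$. Finally, $\|G_{jk}(t)\jap\cdot^{-1/2}\|_-\les t^{-1/2}$ by \eqref{peetre} and \eqref{emb}.
\end{proof}

The last lemma identifies the rank-one tail of a wave that leaves the $k$-th potential early.

\begin{lemma}\label{tail}
Let $j\ne k$ and $1\le s\le R$. There is a bounded linear functional $\ell_{s,R}$ on $X_+$, continuous in $s$ and independent of $t$, such that for $t\ge8R$
$$
\big\|G_{jk}(t)e^{-i(t-s)K_k}f-t^{-1}\ell_{s,R}(f)\one\big\|_-\les\frac{\log t}t\Big(\frac1R+\frac R{t^{1/2}}\Big)\|f\|_+.
$$
\end{lemma}
\begin{proof}
Normalize $\|f\|_+=1$. Write $A=A_{jk}$, $L=t-s$ and $q(\tau)=We^{-i\tau K}f$, so that $\|q(\tau)\|_+\les\jap\tau^{-1}$. By Duhamel's formula,
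$$
G_{jk}(t)e^{-iLK}f=A(t,s)f-i\int_0^LA(t,s+\tau)q(\tau)\dd\tau.
$$

Early emission: Let $\ell_{s'}(g)=\frac{\kappa'}{4\pi i}e^{i|v|^2s'/4}\int e^{iv\cdot y/2}g(y)\dd y$. Formula \eqref{ker2}, the inequality $|e^{i\theta}-1|\le2|\theta|^{1/2}$, and \eqref{emb} show that
$$
\|A(t,s')g-t^{-1}\ell_{s'}(g)\one\|_-\les s't^{-3/2}\|g\|_+,\qquad1\le s'\le t/2.
$$
Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Define
$$
\ell_{s,R}(f)=\ell_s(f)-i\int_0^{2R}(1-\zeta(\tau/R))\,\ell_{s+\tau}(q(\tau))\dd\tau.
$$
Since $s+2R\le t/2$, the errors made so far add up to $O(Rt^{-3/2}\log t)$. It remains to prove that
\begin{equation}\label{late}
\Big\|\int_0^L\zeta(\tau/R)A(t,s+\tau)q(\tau)\dd\tau\Big\|_-\les\frac{\log t}{tR}.
\end{equation}
For bounded $t$ this follows from \eqref{crude}, so we assume $t\ge4|b|/|v|$. Choose $\chi$ as in \eqref{high}, supported in $|\omega|\le|v|^2/32$. Split $q=q_0+q_1$, where $q_0(\tau)=We^{-i\tau H}\chi(H)Qf$.

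High energies and bound states: By \eqref{high}, $\|q_1(\tau)\|_+\les\jap\tau^{-2}$. By \eqref{crude}, the contribution of $q_1$ is at most
$$
C\int_R^L\jap{L-\tau}^{-1}\tau^{-2}\dd\tau\les t^{-1}R^{-1}\log t.
$$

Low energies: The function $q_0$, defined for all $\tau\in\R$, is the convolution in $\tau$ of $We^{-i\tau H}Qf$ with a Schwartz function. Hence $\|q_0(\tau)\|_+\les\jap\tau^{-1}$. By Plancherel's theorem and the support of $\chi$,
\begin{equation}\label{band}
q_0(\tau)=\int_{|\omega|\le|v|^2/32}e^{-i\omega\tau}p(\omega)\dd\omega,\qquad\int\|p(\omega)\|_+\dd\omega\les1.
\end{equation}
Restricting $A(t,s+\tau)$ to $|x|>|v|t/8$ or to $|y|>|v|t/8$ gains a factor $t^{-2}$ in \eqref{crude}. These regions therefore contribute $O(t^{-3}\log t)$.

In the remaining region, $\varrho=|x-y-b-tv|$ lies between $|v|t/2$ and $2|v|t$. By \eqref{ker1} and \eqref{band} it suffices to show that
\begin{equation}\label{nonstat}
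\Big|\int_0^L\frac{\zeta(\tau/R)}{L-\tau}e^{i\Theta(\tau)}\dd\tau\Big|\les\frac1{tR},\qquad\Theta(\tau)=\frac{\varrho^2}{4(L-\tau)}-\omega\tau.
\end{equation}
As in the previous proof, the integral is first cut off before $\tau=L$. Put $\sigma=L-\tau\le t$. Since $\varrho^2/4\sigma^2\ge|v|^2/16\ge2|\omega|$, we have $\Theta'\sim t^2/\sigma^2$ and $|\partial_\tau^n(1/\Theta')|\les t^{-2}\sigma^{2-n}$ for $n\le2$. Integrate by parts twice. The boundary terms tend to zero as $\sigma\to0$, uniformly in $x$, $y$ and $\omega$. The new integrand is $O(t^{-4}\sigma)$, plus a term of size $O(t^{-1}R^{-2})$ supported in $R\le\tau\le2R$. This proves \eqref{nonstat}, and hence \eqref{late}.
\end{proof}

\section{Proof of the main statement}
Let $\psi_0\in L^2$. We write $\psi_j=G_j^{-1}\psi$ and $u_j=G_j^{-1}u$, and we put
$$
a_j(t)=e^{itH_j}P_j\psi_j(t),\qquad\Gamma=\sum_j\|c_j\|_2.
$$
The first lemma does not use (S).

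\begin{lemma}\label{bound}
The limits $c_j=\lim_{t\to\infty}a_j(t)$ exist, and
\begin{equation}\label{equ}
iu_t=H(t)u+\sum_jG_jf_j=-\Delta u+\sum_jG_j(W_ju_j+h_j),
\end{equation}
where $f_j=V_j\sum_{k\ne j}G_{jk}e^{-itH_k}c_k$ and $h_j=f_j+iP_ju_j$. For $t\ge1$,
\begin{equation}\label{hj}
\|a_j(t)-c_j\|_2+\|h_j(t)\|_+\les t^{-2}\Big(\Gamma+\sup_{s\ge t}\sum_k\|u_k(s)\|_-\Big)\les t^{-2}\|\psi_0\|_2.
\end{equation}
\end{lemma}
\begin{proof}
We have $i\partial_t\psi_j=H_j\psi_j+\sum_{k\ne j}G_{jk}V_k\psi_k$. Both $P_j$ and $V_k$ map $X_-$ to $X_+$, so \eqref{peetre} gives
$$
\|a_j'(t)\|_2\les t^{-3}\sum_k\|\psi_k(t)\|_-.
$$
Thus the limits exist, and $\|c_j\|_2\le\|\psi_0\|_2$. The bound for $a_j-c_j$ follows from $\|\psi_k\|_-\le\|u_k\|_-+\Gamma$.

Equation \eqref{equ} is obtained by substituting \eqref{rad} in \eqref{eq}. Finally, $\|f_j\|_+\les t^{-3}\Gamma$ by \eqref{peetre}, and
$$
P_ju_j=e^{-itH_j}(a_j-c_j)-\sum_{k\ne j}P_jG_{jk}e^{-itH_k}c_k.
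$$
This gives the bound for $h_j$.
\end{proof}

We now set up the multiple scattering equations on $[T,\infty)$, where $T\ge2$ will be chosen large. Define
\begin{gather*}
\phi=e^{-iT\Delta}u(T),\qquad\phi_j=G_j(0)^{-1}\phi,\qquad e_j(t)=e^{it\Delta}\phi_j,\\
F_j=W_ju_j+h_j,\qquad w_j(t)=-i\int_T^te^{i(t-s)\Delta}F_j(s)\dd s.
\end{gather*}
Thus $w_j$ is the wave emitted by the $j$-th potential. The wave that this potential receives from the others is
\begin{equation}\label{g}
g_j(t)=\sum_{k\ne j}G_{jk}(t)w_k(t)=-i\sum_{k\ne j}\int_T^tA_{jk}(t,s)F_k(s)\dd s.
\end{equation}
By \eqref{equ},
\begin{equation}\label{dec}
u=e^{it\Delta}\phi+\sum_jG_jw_j,\qquad u_j=e_j+g_j+w_j.
\end{equation}
Put $Z_j=W_j(e_j+g_j)+h_j$. Then $F_j=Z_j+W_jw_j$, so $i\partial_tw_j=K_jw_j+Z_j$ and
\begin{equation}\label{w}
w_j=D_jZ_j,\qquad\text{where}\quad D_jZ(t)=-i\int_T^te^{-i(t-s)K_j}Z(s)\dd s.
\end{equation}
All these functions are continuous in $t$ with values in $L^2$. We will also use Duhamel's formula in the form
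\begin{equation}\label{absorb}
D_j(W_je^{is\Delta}\Phi)(t)=e^{-i(t-T)K_j}e^{iT\Delta}\Phi-e^{it\Delta}\Phi.
\end{equation}

For the rest of this section we assume (S), and that $\psi_0\in L^1\cap L^2$ with $\|\psi_0\|_1=1$. We first obtain the decay with a logarithmic loss.

\begin{lemma}\label{apriori}
There is a $T$, independent of $\psi_0$, such that for $T\le R\le t$ and $j\ne k$
\begin{gather}
\Gamma+\|\phi\|_1\les1,\qquad\|h_j(t)\|_+\les t^{-3/2},\label{ap1}\\
\|g_j(t)\|_-+\|Z_j(t)\|_+\les t^{-1}\log t,\label{ap2}\\
\|G_{jk}(t)D_k(1_{[R,\infty)}Z_k)(t)\|_-\les R^{-1/16}\,t^{-1}\log t.\label{ap3}
\end{gather}
\end{lemma}
\begin{proof}
In this proof, constants are independent of $T$ unless they are written $C_T$. For $T<T'<\infty$ let
$$
M=\sup_{T\le t\le T'}t^{3/4}\sum_j\|u_j(t)\|_-,\qquad N=\|\phi\|_1+\sup_{t\ge T}t^{3/2}\sum_j\|h_j(t)\|_+.
$$
For an eigenfunction $\varphi$ we have $\|\jap x^2e^{-iT\Delta}\varphi\|_2\les T^2$. The inequality $\|f\|_1^2\les\|f\|_2\||x|^2f\|_2$ then gives $\|e^{-iT\Delta}\varphi\|_1\les T$. Together with Lemma \ref{short}, this shows that
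\begin{equation}\label{phi}
\|\phi\|_1\le C_T+CT\Gamma.
\end{equation}
In view of \eqref{hj}, both $M$ and $N$ are finite. Moreover $\|F_l(s)\|_+\les s^{-3/4}(M+N)$ on $[T,T']$.

Let $T\le R\le t\le T'$. By \eqref{g} and Fubini's theorem,
\begin{multline*}
D_k(1_{[R,\infty)}Z_k)(t)=E_R(t)\phi_k+D_k(1_{[R,\infty)}h_k)(t)\\
-i\sum_{l\ne k}\int_T^tE_{(R-s)_+}(t-s)\,G_{kl}(s)F_l(s)\dd s.
\end{multline*}
We apply $G_{jk}(t)$ and estimate each term in $X_-$. By Lemma \ref{twice}, the first term is $O(NR^{-1/4}t^{-1}\log t)$. By \eqref{crude}, the second is at most
$$
CN\int_R^t\jap{t-s}^{-1}s^{-3/2}\dd s\les NR^{-1/2}t^{-1}\log t.
$$
For the third term let $f=G_{kl}(s)F_l(s)$. By \eqref{peetre} and \eqref{emb},
\begin{align*}
\int\min\big(\jap y^{-1/2},(R-s)_+^{-1/4}\big)|f(y)|\dd y&\les\min\big(s^{-1/2},(R-s)_+^{-1/4}\big)\|F_l(s)\|_+\\
&\les s^{-3/8}R^{-1/16}\|F_l(s)\|_+.
\end{align*}
The last step is checked separately for $s\le R/2$ and $s\ge R/2$. Lemma \ref{twice} now bounds the third term by a constant times
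$$
(M+N)\Big(R^{-1/16}\frac{\log t}{t^{1/2}}\int_T^t\frac{s^{-9/8}}{(t-s)^{1/2}}\dd s+t^{-2}\Big)\les(M+N)R^{-1/16}\frac{\log t}t.
$$
This proves \eqref{ap3} on $[T,T']$ with an extra factor $M+N$. The case $R=T$ and the bound $\|e_j(t)\|_-\les N/t$ give \eqref{ap2} with the same factor.

By \eqref{w} and \eqref{crude}, $\|w_j(t)\|_-\les(M+N)t^{-1}\log^2t$. Hence \eqref{dec} yields
$$
M\le CT^{-1/5}(M+N).
$$
For large $T$ it follows that $M\le N$, and we may let $T'\to\infty$.

It remains to bound $N$. Lemma \ref{short} gives $\|a_j(T)\|_2\les\|\psi(T)\|_\infty\le C_T$. Therefore, by \eqref{hj} and \eqref{phi},
$$
\Gamma\le C_T+CT^{-2}(\Gamma+N),\qquad N\le C_T+CT\Gamma+CT^{-1/2}(\Gamma+N).
$$
For large $T$ the first inequality gives $\Gamma\le C_T+CT^{-2}N$. The second then gives $N\le C_T$.
\end{proof}

We fix this $T$, and from now on constants may depend on it. The next lemma is the precise form of \eqref{idea}.

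\begin{lemma}\label{rankone}
Let $\epsilon=1/80$. There are numbers $\gamma_j$ with $|\gamma_j|\les1$ such that
$$
\|g_j(t)-\gamma_jt^{-1}\one\|_-\les t^{-1-\epsilon},\qquad t\ge T.
$$
\end{lemma}
\begin{proof}
For $R\ge T$ and $t\ge8R$, formulas \eqref{g} and \eqref{w} give
$$
g_j(t)=\sum_{k\ne j}\Big(G_{jk}(t)D_k(1_{[R,\infty)}Z_k)(t)-i\int_T^RG_{jk}(t)e^{-i(t-s)K_k}Z_k(s)\dd s\Big).
$$
Use \eqref{ap3} for the first term and Lemma \ref{tail} for the second. By \eqref{ap2}, $\int_T^R\|Z_k(s)\|_+\dd s\les\log^2R$. We obtain a number $\gamma_j(R)$, independent of $t$, with $\gamma_j(T)=0$ and
$$
\|t\,g_j(t)-\gamma_j(R)\one\|_-\les\big(R^{-1/16}+Rt^{-1/2}\big)\log^3t.
$$
In particular,
\begin{equation}\label{cauchy}
\|t\,g_j(t)-\gamma_j(R)\one\|_-\les R^{-1/20}\qquad\text{for }R^4\le t\le(2R)^4.
\end{equation}
At $t=(2R)^4$ this applies to both $R$ and $2R$, so $|\gamma_j(2R)-\gamma_j(R)|\les R^{-1/20}$. Hence $\gamma_j(2^nT)$ converges to a limit $\gamma_j$, with error $O(2^{-n/20})$, and $|\gamma_j|\les1$. Now \eqref{cauchy} with $R=2^nT$ proves the lemma for $t\ge T^4$. For $t\le T^4$ it follows from \eqref{ap2}.
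\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound on the $c_j$ is contained in \eqref{ap1}. For $0<t\le T+1$, estimate \eqref{disp} follows from Lemma \ref{short} and $\|B(t)\|_\infty\les\Gamma$.

For larger times we convert the tail into a free wave. The Gaussian $\mathfrak g=\pi^{-1}e^{-|x|^2}$ satisfies $\|e^{it\Delta}\mathfrak g-(4\pi it)^{-1}\one\|_-\les t^{-3/2}$. Put $\Phi_j=\phi_j+4\pi i\gamma_j\mathfrak g$. By Lemma \ref{rankone} and \eqref{ap1},
\begin{equation}\label{incoming}
\|e_j(t)+g_j(t)-e^{it\Delta}\Phi_j\|_-\les t^{-1-\epsilon},\qquad\|\Phi_j\|_1\les1.
\end{equation}
Thus $Z_j=W_je^{it\Delta}\Phi_j+r_j$, where $\|r_j(t)\|_+\les t^{-1-\epsilon}$. Let $\widetilde\Phi_j=e^{iTH_j}e^{iT\Delta}\Phi_j$. Then $\|\widetilde\Phi_j\|_1\les1$ by Lemma \ref{short}, and \eqref{w} and \eqref{absorb} give
\begin{equation}\label{final}
w_j(t)=e^{-itH_j}(Q_j+e^{T-t}P_j)\widetilde\Phi_j-e^{it\Delta}\Phi_j+D_jr_j(t).
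\end{equation}

The $L^1\to L^\infty$ bound for the kernel of $D_j$ is not integrable at $s=t$. We avoid this by advancing the time slightly. Let $t\ge T$ and $\delta=1/t$. By Lemma \ref{short}, $e^{i\delta\Delta}e^{i\delta H_j}$ is uniformly bounded on $L^\infty$. So \eqref{one} implies
$$
\|e^{i\delta\Delta}e^{-i\tau H_j}Q_j\|_{L^1\to L^\infty}+\|e^{i\delta\Delta}e^{-i\tau K_j}\|_{L^1\to L^\infty}\les(\tau+\delta)^{-1},\qquad\tau\ge0.
$$
Similarly, $e^{i\delta\Delta}e^{-i\tau H_j}P_j$ is uniformly bounded from $L^1$ to $L^\infty$. Applying these bounds to \eqref{final}, we find
$$
\|e^{i\delta\Delta}w_j(t)\|_\infty\les\frac1t+\int_T^t\frac{s^{-1-\epsilon}}{t-s+\delta}\dd s\les\frac1t+\frac{\log t}{t^{1+\epsilon}}\les\frac1t.
$$
By \eqref{dec}, $\|e^{i\delta\Delta}u(t)\|_\infty\les t^{-1}$.

By the first form of \eqref{equ},
$$
u(t+\delta)=U(t+\delta,t)u(t)-i\sum_j\int_t^{t+\delta}U(t+\delta,s)G_j(s)f_j(s)\dd s.
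$$
Lemma \ref{short} bounds the first term in $L^\infty$ by $C\|e^{i\delta\Delta}u(t)\|_\infty$. It bounds each integrand by $C\|\widehat{f_j(s)}\|_1$. This last quantity is $O(\Gamma)$, because the potentials and the eigenfunctions have integrable Fourier transforms. Therefore $\|u(t+1/t)\|_\infty\les t^{-1}$ for all $t\ge T$, which proves \eqref{disp}.

We turn to \eqref{local}, whose left-hand side is $\|u_j(t)\|_-$. For bounded $t$ it follows from \eqref{disp}. By \eqref{dec}, \eqref{incoming} and \eqref{final},
$$
\|u_j(t)\|_-\les\|e^{-itH_j}Q_j\widetilde\Phi_j\|_-+\|D_jr_j(t)\|_-+t^{-1-\epsilon}.
$$
The weighted part of Lemma \ref{short} and \eqref{ap1} give $\|\Lambda\widetilde\Phi_j\|_1\les\|\Lambda\psi_0\|_1$. Hence \eqref{onew} bounds the first term as required. It also gives $\|e^{-i\tau K_j}\|_{+-}\les\jap\tau^{-1}\log^{-2}(2+\tau)$, so that
$$
\|D_jr_j(t)\|_-\les\int_T^t\frac{s^{-1-\epsilon}\dd s}{\jap{t-s}\log^2(2+t-s)}\les\frac1{t\log^2t}.
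$$
Since $\|\Lambda\psi_0\|_1\gtrsim\|\psi_0\|_1=1$, this proves \eqref{local}.
\end{proof}

\section{Proof of the Strichartz estimates}
We keep the notation \eqref{g}--\eqref{absorb}, with $T\ge2$ to be chosen again. For $T<T'<\infty$ write
$$
|f|_{\alpha,\pm}=\|t^\alpha f\|_{L^2([T,T'];X_\pm)}.
$$
Until $T$ is fixed, constants are independent of $T$ and $T'$.

We use the classical fact that a kernel $k(t,s)\ge0$, homogeneous of degree $-1$, is bounded on $L^2(0,\infty)$ if $\int_0^\infty k(1,s)s^{-1/2}\dd s<\infty$. Since $\jap{t-s}^{-1}\le|t-s|^{-1+\alpha-\alpha'}$, it implies that for scalar functions on $(0,\infty)$
\begin{equation}\label{hlp}
\|t^{\alpha'}(\jap\cdot^{-1}\ast f)\|_2\les\|t^\alpha f\|_2,\qquad-\tfrac12<\alpha'<\alpha<\tfrac12.
\end{equation}
Assume (S). By \eqref{one}, the $TT^*$ argument, and \eqref{hlp} with $\alpha'=-\alpha$,
\begin{equation}\label{smooth}
|e^{it\Delta}f|_{-\alpha,-}+|e^{-itH_j}Q_jf|_{-\alpha,-}\les\|f\|_2,\qquad0<\alpha<\tfrac12.
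\end{equation}
Both inequalities lose a small power of $t$. The passage between two potentials recovers more than this.

\begin{lemma}\label{transfer}
For $j\ne k$ let $\mathcal AF(t)=\int_T^tA_{jk}(t,s)F(s)\dd s$. Then
$$
|\mathcal AF|_{1/20,-}\les|F|_{-1/16,+}.
$$
\end{lemma}
\begin{proof}
By \eqref{crude} and \eqref{hlp}, $|\mathcal AF|_{1/10,-}\les|F|_{1/8,+}$. By complex interpolation it suffices to prove $|\mathcal AF|_{0,-}\les|F|_{-1/4,+}$.

Put $f(s)=G_{jk}(s)F(s)$, so that $\mathcal AF(t)=\int_T^te^{i(t-s)\Delta}f(s)\dd s$. Restrict this integral to $s\le t-\delta$, with $\delta\to0$ at the end. Expand $|\mathcal AF|_{0,-}^2$ using the free kernel. Integrate first in $t$, using \eqref{osc2} with $\rho=|x-y|$ and $\varrho=|x-y'|$. Then integrate in $x$, using the Cauchy--Schwarz inequality and \eqref{conv}. By \eqref{peetre}, $\|\jap y^{-1/2}f(s)\|_1\les s^{-1/2}\|F(s)\|_+$. The result is
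$$
|\mathcal AF|_{0,-}^2\les\iint\frac{\|F(s)\|_+\|F(s')\|_+}{(ss'|s-s'|)^{1/2}}\dd s\dd s'.
$$
The homogeneous kernel $(ss')^{-1/4}|s-s'|^{-1/2}$ is bounded on $L^2(0,\infty)$. So the right-hand side is $O(|F|^2_{-1/4,+})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strichartz}]
Sufficiency: Normalize $\|\psi_0\|_2=1$, so that $\|\phi\|_2\les1$. Let $Y=\sum_j|g_j|_{1/20,-}$, which is finite. By \eqref{smooth} and \eqref{hj},
$$
|Z_j|_{-1/64,+}\les1+Y.
$$
Since $F_j=Z_j+W_jD_jZ_j$, estimates \eqref{crude} and \eqref{hlp} give $|F_j|_{-1/32,+}\les1+Y$. By \eqref{g} and Lemma \ref{transfer},
$$
Y\les\sum_k|F_k|_{-1/16,+}\les T^{-1/32}(1+Y).
$$
Fix $T$ large and let $T'\to\infty$. Then $\tilde r_j=W_jg_j+h_j$ satisfies $|\tilde r_j|_{1/20,+}\les1$. By \eqref{w} and \eqref{absorb},
$$
w_j(t)=e^{-i(t-T)K_j}e^{iT\Delta}\phi_j-e^{it\Delta}\phi_j+D_j\tilde r_j(t).
$$

The flows $e^{it\Delta}$ and $e^{-itH_j}Q_j$ satisfy the Strichartz estimates, by \eqref{one} and \cite{KT}. The part $P_je^{-itK_j}$ decays exponentially from $L^2$ to $L^r$. This bounds the first two terms in $L^q_tL^r_x$. It also bounds $P_jD_j\tilde r_j$, by Young's inequality in $t$.

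For $Q_jD_j\tilde r_j$, the dual of \eqref{smooth} gives $\|\int e^{isH_j}Q_jZ(s)\dd s\|_2\les|Z|_{1/20,+}$. Since $q>2$, the Christ--Kiselev lemma \cite{CK} yields $\|Q_jD_j\tilde r_j\|_{L^q_tL^r_x}\les1$. By \eqref{dec}, this proves \eqref{str} on $[T,\infty)$. On $[0,T]$ it follows from the free Strichartz estimates, since the potentials and the eigenfunctions are bounded.

For scattering states $u=\psi$, so $U(t,0)P_s$ maps $L^2$ to $L^q_tL^r_x$. Composing this operator with the adjoint of the one for $(\tilde q,\tilde r)$ and applying \cite{CK} gives \eqref{str2}.

Necessity: Suppose that $H_j\Psi=0$, $\Psi\ne0$, and $\Psi\to0$ at infinity. The function $\Psi-\frac1{2\pi}\log|\cdot|\ast(V_j\Psi)$ is harmonic and grows at most logarithmically, so it is constant. Since $\Psi\to0$, both this constant and $\int V_j\Psi$ vanish. Therefore $|\Psi(x)|\les\jap x^{-1}$.

Let $\chi\in C_c^\infty(\R^2)$ equal $1$ on the unit ball, and put $\Psi_R=\chi(\cdot/R)\Psi$. Caccioppoli's inequality gives $\|\nabla\Psi\|_{L^2(|x|\sim R)}\les R^{-1}$. Hence
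$$
\|\Psi_R\|_2\les(\log R)^{1/2},\qquad\|H_j\Psi_R\|_2\les R^{-2},\qquad\|P_j\Psi_R\|_2\les R^{-2}.
$$
Let $\psi$ be the solution of \eqref{eq} with $\psi(s)=G_j(s)\Psi_R$, where $s$ is large depending on $R$. By \eqref{peetre}, the function $G_j(t)\Psi_R$ solves \eqref{eq} up to an error of $L^2$ norm at most $CR^{-2}+C_Rt^{-3}$. So for any $\eta>0$,
$$
\|\psi_j(t)-\Psi_R\|_2\le C\eta+C_Rs^{-2}\qquad\text{for }s\le t\le s+\eta R^2.
$$
By \eqref{hj} at time $s$ and \eqref{peetre}, also $\Gamma\le CR^{-2}+C_Rs^{-2}$.

Fix a ball $\Omega$ with $\|\Psi\|_{L^2(\Omega)}>0$. Choose $\eta$ small, then $R$ large, then $s$ large. On the time interval above, $\|u_j(t)\|_{L^2(\Omega)}\ge\frac12\|\Psi\|_{L^2(\Omega)}$. Thus $\|u\|_{L^q_tL^r_x}\gtrsim R^{2/q}$, while $\|\psi_0\|_2\les(\log R)^{1/2}$. Letting $R\to\infty$ shows that \eqref{str} fails for every $q<\infty$.
\end{proof}

\begin{thebibliography}{99}
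\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{Bec} M. Beceanu, \emph{Decay estimates for the wave equation in two dimensions}, J. Differential Equations 260 (2016), 5378--5420.
\bibitem{Bec2} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. 159 (2011), 417--477.
\bibitem{Cai} K. Cai, \emph{Fine properties of charge transfer models}, preprint, 2003.
\bibitem{Chen} G. Chen, \emph{Strichartz estimates for charge transfer models}, Discrete Contin. Dyn. Syst. 37 (2017), 1201--1226.
\bibitem{CM} G. Chen, A. Moutinho, \emph{Dispersive analysis for one-dimensional charge transfer models}, preprint, 2025.
\bibitem{CMY} H. Cheng, C. Miao, X. Yao, \emph{Endpoint mapping properties of wave operators for two-dimensional Schr\"odinger operators}, arXiv:2608.30602.
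\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{DSY} Q. Deng, A. Soffer, X. Yao, \emph{Endpoint Strichartz estimates for charge transfer Hamiltonians}, Indiana Univ. Math. J. 67 (2018), 2487--2522.
\bibitem{EG1} M. B. Erdo\u gan, W. R. Green, \emph{Dispersive estimates for Schr\"odinger operators in dimension two with obstructions at zero energy}, Trans. Amer. Math. Soc. 365 (2013), 6403--6440.
\bibitem{EG2} M. B. Erdo\u gan, W. R. Green, \emph{A weighted dispersive estimate for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 319 (2013), 791--811.
\bibitem{Graf} G. M. Graf, \emph{Phase space analysis of the charge transfer model}, Helv. Phys. Acta 63 (1990), 107--138.
\bibitem{JK} A. Jensen, T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. 46 (1979), 583--611.
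\bibitem{JN} A. Jensen, G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.
\bibitem{JSS} J.-L. Journ\'e, A. Soffer, C. D. Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991), 573--604.
\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{Mur} M. Murata, \emph{Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J. Funct. Anal. 49 (1982), 10--56.
\bibitem{Per} G. Perelman, \emph{Asymptotic stability of multi-soliton solutions for nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 29 (2004), 1051--1095.
\bibitem{RS} I. Rodnianski, W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.
\bibitem{RSS} I. Rodnianski, W. Schlag, A. Soffer, \emph{Dispersive analysis of charge transfer models}, Comm. Pure Appl. Math. 58 (2005), 149--216.
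\bibitem{RSS2} I. Rodnianski, W. Schlag, A. Soffer, \emph{Asymptotic stability of $N$-soliton states of NLS}, preprint, 2003.
\bibitem{Sch} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 257 (2005), 87--117.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Yaj} K. Yajima, \emph{A multi-channel scattering theory for some time dependent Hamiltonians, charge transfer problem}, Comm. Math. Phys. 75 (1980), 153--178.
\bibitem{Zie} L. Zielinski, \emph{Asymptotic completeness for multiparticle dispersive charge transfer models}, J. Funct. Anal. 150 (1997), 453--470.
\end{thebibliography}

\end{document}
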